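\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the flux criterion for canard points\\ in mass-action networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beldiman and Halanay described the canard points of a mass-action network
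with one slow direction in terms of its fluxes, and showed that the sign of
an explicit expression decides the criticality of the singular Hopf
bifurcation. We give a short proof of their theorem, for every rank of the
fast subnetwork, that uses no result of canard theory. Along the critical
curve the small eigenvalue of the fast Jacobian is a function of the slow
flux, and their expression is a positive multiple of the second derivative
of this function. When the two velocities are taken as coordinates on a
centre manifold, the same derivative gives the leading term of the first
Lyapunov coefficient. The proof needs no blow-up, no expansion of the centre
manifold and none of the usual formulas for the Lyapunov coefficient. Only
the centre manifold theorem and the classical Hopf theorem are quoted.
\end{abstract}

\section{Introduction}\label{sec:intro}

A chemical oscillator with two time scales typically starts to oscillate
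when its steady state passes a fold of the critical curve. The Hopf
bifurcation that occurs there is the first stage of a canard explosion
\cite{KS}. If it is supercritical the first cycles are stable; if it is
subcritical they are unstable, and the onset can show hysteresis. One would
like to tell the two cases apart from the reaction scheme and its fluxes.

Beldiman and Halanay \cite{BH} did this for mass-action networks with one
slow direction. Their flux criterion, which is Theorem~3.2 of \cite{BH} for
a fast subnetwork of rank one and Theorem~8.1 for any rank, expresses both
the conditions for a canard point and its criticality in the convex
coordinates of Clarke \cite{Clarke}. The dynamical part of their proof has
three stages. They compute the Taylor coefficients of the flow on a centre
manifold, bring this flow into the canonical form of Krupa and Szmolyan, and
apply the singular Hopf theorem \cite[Theorem~3.1]{KS}. That theorem is
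proved in its turn by passing to the rescaling chart of a blow-up and
expanding a general formula for the first Lyapunov coefficient in powers of
$\sqrt\eps$; see \cite{Kuehn,LLMW} for accounts of this computation. Other
routes to the criticality are the normal form of Braaksma \cite{Braaksma}
and the intrinsic planar criterion of De Maesschalck, Doan and Wynen
\cite{DDW}, whose proof combines a slow--fast normal form with a formal
expansion of the canard curve.

We prove both theorems of \cite{BH} in full (Theorem~\ref{thm:flux}) from
two observations. The first concerns the critical curve. Let $\beta$ be the
slow flux and $\mu$ the eigenvalue of the fast Jacobian that vanishes at the
fold. Along the curve,
\[
  \mu=\mu_1\beta+\mu_2\beta^2+O(\beta^3),
\]
and both the expression $\Q$ of \cite{BH} and the coefficient $A$ of
\cite{KS} are positive multiples of $\mu_2$. Restriction to a centre
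manifold changes neither the curve nor the functions $\mu$ and $\beta$ on
it, so the manifold never has to be computed.

The second observation replaces the singular Hopf theorem. Write the
divergence of a planar vector field as a function of the velocity. Its
linear part is a time derivative and has mean zero over an oscillation, and
the mean of its quadratic part gives the first Lyapunov coefficient. In a
slow--fast system the fast velocity of this oscillation tends to zero with
$\eps$. In the limit one therefore sees the divergence only on the critical
curve, where it equals $\mu$, and its quadratic part there is
$\mu_2\beta^2$.

Both observations have antecedents. The closest is \cite{DDW}, where the
planar critical curve is parametrised by $\mu$ and the criticality is
written with a weighted slow flux and a skewness term. The quotient
$\mu/\beta$ is the integrand of the slow divergence integral \cite{DDR}.
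Subtracting a multiple of a velocity from the divergence is an instance of
Dulac's method, familiar from uniqueness proofs for Li\'enard equations
\cite{Zhang}. Grau and Llibre \cite{GL} relate the divergence to the
Lyapunov constants, and Chan-L\'opez \cite{CL} gives a formula for the first
of them in terms of the trace along a nullcline. What we add is the use of
the velocities as coordinates, which stay regular at $\eps=0$, and the
resulting proof for any number of fast variables. The algebraic parts (a),
(d) and (e) of Theorem~\ref{thm:flux} are already elementary in \cite{BH},
and our arguments for them are close to the original ones.

Section~\ref{sec:setting} fixes the notation and states the two results that
we quote. Sections~\ref{sec:curve} and~\ref{sec:div} establish the two
observations, Section~\ref{sec:flux} proves the flux criterion, and
Section~\ref{sec:disc} comments on the scope of the argument.

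\section{Setting}\label{sec:setting}

The definitions are those of \cite{BH}. There are $n$ species with
concentrations $x\in\R^n_{>0}$, and $R$ reactions with reactant complexes
$\alpha_r\in\mathbb Z^n_{\ge0}$, rate constants $k_r>0$ and fluxes
$v_r=k_rx^{\alpha_r}$. The columns of $W\in\R^{n\times s}$ are a basis of
the fast stoichiometric subspace. Having one slow direction means that a
single vector $U$ completes them to a basis of the span of all fast and slow
parts of the reactions. On the class $x=x^*+Wy+uU$ through a point $x^*$ the
equations are
\begin{equation}\label{eq:sys}
  \dot y=f+\eps\chi,\qquad \dot u=\eps\beta,\qquad
  f=Lv=\sum_rL_rv_r,\qquad \beta=gv=\sum_rg_rv_r,
\end{equation}
where $L_r\in\R^s$ and $g_r\in\R$ are constant and $\chi$ is a further
linear function of $v$. The \emph{critical curve} $C_0$ is the set $f=0$ in
the class. We write $D$ for derivatives with respect to $x$, so that the
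fast Jacobian is $M=Df\,W$.

\paragraph{Canard points.}
Suppose that $0$ is an algebraically simple eigenvalue of $M$ at $x^*$.
Choose $\xi$ and $\ell$ with $M\xi=0$, $\ell M=0$ and $\ell\xi=1$. The group
inverse $M^\sharp=(M+\xi\ell)^{-1}-\xi\ell$ satisfies $M^\sharp M=I-\xi\ell$
and $M^\sharp\xi=0$. With
\[
  d=W\xi,\qquad \hat U=U-WM^\sharp Df[U],\qquad \omega=-WM^\sharp D^2f[d,d],
\]
define the numbers
\begin{equation}\label{eq:forms}
\begin{gathered}
  F_u=\ell Df[U],\qquad F_{zz}=\ell D^2f[d,d],\qquad F_{zu}=\ell D^2f[d,\hat U],\\
  F_{zzz}=\ell D^3f[d,d,d]+3\,\ell D^2f[d,\omega],\\
  G_z=D\beta[d],\qquad G_u=D\beta[\hat U],\qquad G_{zz}=D^2\beta[d,d]+D\beta[\omega],
\end{gathered}
\end{equation}
and
\[
  \Q=(G_zF_{zu}-G_uF_{zz})F_{zz}+F_u(G_{zz}F_{zz}-G_zF_{zzz}).
\]
For $s=1$ we take $\xi=\ell=1$. Then $M^\sharp=0$, and \eqref{eq:forms} are
the partial derivatives of $f$ and $\beta$ in $z=y$ and $u$. A point with
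$f=0$ and $\beta=0$ is a \emph{canard point} if
\begin{enumerate}[label=(C\arabic*),nosep]
  \item the only eigenvalue of $M$ on the imaginary axis is $0$, and it is
        algebraically simple;
  \item $F_{zz}\neq0$ and $F_uG_z<0$.
\end{enumerate}
We then put $\Omega=\sqrt{-F_uG_z}$. The fold point, where $f=0$ and
$\det M=0$, continues smoothly on the class as $k$ varies
(Section~\ref{sec:curve}); let $\gamma(k)$ be the value of $\beta$ there. A
parameter $\lambda$, on which $k$ depends smoothly, \emph{unfolds} a canard
point at $\lambda=0$ if $d\gamma/d\lambda\neq0$ at $\lambda=0$.

\paragraph{Flux forms.}
Let $h=1/x$, with products and functions of vectors taken componentwise.
Expanding $v_r(x+a)=v_r(x)\exp\ip{\alpha_r}{\log(1+ah)}$ in $a$ gives
$D^jv_r[\cdots]=c_r[\cdots]\,v_r$, where
\begin{gather*}
  c_r[a]=\ip{\alpha_r}{ah},\qquad c_r[a,b]=c_r[a]c_r[b]-\ip{\alpha_r}{abh^2},\\
  c_r[a,a,a]=c_r[a]^3-3c_r[a]\ip{\alpha_r}{a^2h^2}+2\ip{\alpha_r}{a^3h^3}.
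\end{gather*}
Hence
\begin{equation}\label{eq:flux}
  D^jf[\cdots]=\sum_rL_r\,c_r[\cdots]\,v_r,\qquad
  D^j\beta[\cdots]=\sum_rg_r\,c_r[\cdots]\,v_r
\end{equation}
are linear in $v$ and polynomial in $h$. Through \eqref{eq:flux} we regard
$M$, the numbers \eqref{eq:forms} and $\Q$ as functions of $(v,h)$. They are
the flux forms of \cite{BH}.

\paragraph{The coefficient $A$.}
Consider a planar system $\dot z=\hat F$, $\dot u=\eps\hat G$, and evaluate
$\hat F$ and $\hat G$ at $\lambda=\eps=0$. The origin is a \emph{planar
canard point} if there $\hat F=\hat F_z=\hat G=0$, $\hat F_{zz}\neq0$ and
$\Omega^2=-\hat F_u\hat G_z>0$. Together with the unfolding, these
inequalities give the nondegeneracy conditions (3.2) of \cite{KS}. The
substitution
\begin{equation}\label{eq:scale}
  z=\frac{2\Omega}{\hat F_{zz}}X,\qquad u=\frac{2\hat G_z}{\hat F_{zz}}Y,\qquad
  t=\frac\tau\Omega
\end{equation}
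turns the two right-hand sides into $-YH_1+X^2H_2$ and $\eps(XH_4+YH_6)$,
with $H_1=H_2=H_4=1$ at the origin. The Krupa--Szmolyan coefficient is
\[
  A=-a_2+3a_3-2a_4-2a_5,\qquad
  (a_2,a_3,a_4,a_5)=(\partial_XH_1,\partial_XH_2,\partial_XH_4,H_6)\big|_{X=Y=0}.
\]

\paragraph{Quoted results.}
We use the following two theorems, with a fixed large order of smoothness
$m$.
\begin{enumerate}[label=(T\arabic*)]
  \item \emph{Centre manifolds} \cite{Vander}, \cite[Ch.~5]{Kuz}. An
        equilibrium of a smooth vector field lies on a locally invariant
        $C^m$ manifold tangent to its centre subspace. This manifold
        contains all solutions that remain in a small neighbourhood for all
        $t\in\R$. If no eigenvalue has positive real part, it attracts
        solutions as long as they remain in that neighbourhood.
  \item \emph{Hopf bifurcation} \cite[Chs.~3 and~5]{Kuz}. Near an
        equilibrium of a planar $C^m$ field with eigenvalues $\pm i\nu$,
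        $\nu>0$, there is a smooth complex-valued coordinate $\zeta$ in
        which
        \begin{equation}\label{eq:nf}
          \dot\zeta=i\nu\zeta+\kappa\,\zeta|\zeta|^2+O(|\zeta|^4).
        \end{equation}
        The first Lyapunov coefficient is $l_1=\re\kappa/\nu$; multiplying
        $\zeta$ by a nonzero constant changes it by a positive factor. If
        the trace at the equilibrium crosses zero with nonzero speed in a
        one-parameter family, there is a supercritical Hopf bifurcation when
        $l_1<0$ and a subcritical one when $l_1>0$. In higher dimension,
        with the other eigenvalues off the imaginary axis, the bifurcation
        and its criticality are those on a centre manifold.
\end{enumerate}
No formula for $\zeta$ or $\kappa$ is quoted.

\section{The critical curve}\label{sec:curve}

Near a canard point the simple eigenvalue $0$ of $M$ continues to a real
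eigenvalue $\mu$, which is a smooth function of $x$ and $k$.

\begin{lemma}[Eigenvalue and slow flux]\label{lem:curve}
Near a canard point, $C_0$ is a smooth curve parametrised by $z=\ell y$. The
derivatives along it at $z=0$ are $x'=d$, $\beta'=G_z$ and $\mu'=F_{zz}$,
and on $C_0$
\begin{equation}\label{eq:mu}
  \mu=\mu_1\beta+\mu_2\beta^2+O(\beta^3),\qquad
  \mu_1=\frac{F_{zz}}{G_z},\qquad \mu_2=\frac{\Q}{2\Omega^2G_z^2}.
\end{equation}
\end{lemma}

\begin{proof}
The range of $M$ is $\ker\ell$, and $\ell Df[U]\neq0$. So on the class $Df$
has rank $s$ and kernel $\R d$, which gives the parametrisation, $x'=d$ and
$\beta'=G_z$. Differentiating $f=0$ twice yields
\[
  My''+u''Df[U]+D^2f[d,d]=0,\qquad \ell y''=0 .
\]
Applying $\ell$ gives $u''=-F_{zz}/F_u$, and applying $M^\sharp$ gives
$x''=\omega+u''\hat U$. Hence $\beta''=G_{zz}+u''G_u$.

Let $\xi(z)$ be the eigenvector with $Df[W\xi(z)]=\mu\,\xi(z)$ along $C_0$
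and $\ell\xi(z)=1$. One differentiation gives $D^2f[d,d]+M\xi'=\mu'\xi$, and
applying $\ell$ and $M^\sharp$ we find $\mu'=F_{zz}$ and $W\xi'=\omega$.
Differentiating $\mu=\ell Df[W\xi(z)]$ twice and using $\ell M=0$,
\[
  \mu''=\ell\big(D^3f[d,d,d]+D^2f[x'',d]+2D^2f[d,\omega]\big)
       =F_{zzz}+u''F_{zu}.
\]
Therefore $\mu''\beta'-\mu'\beta''=-\Q/F_u$. As $\beta'\neq0$, we can expand
$\mu$ in $\beta$, with $\mu_1=\mu'/\beta'$ and
$\mu_2=(\mu''\beta'-\mu'\beta'')/(2\beta'^3)$. This is \eqref{eq:mu}.
\end{proof}

Since $\mu'\neq0$, the functions $(f,\mu)$ are local coordinates on the
class. By the implicit function theorem the fold point $f=\mu=0$ is thus
locally unique and smooth in $k$, as stated in Section~\ref{sec:setting}.

\begin{lemma}[Meaning of $A$]\label{lem:A}
If $\hat F_z=\mu_1\hat G+\mu_2\hat G^2+O(\hat G^3)$ along the curve
$\hat F=0$ through a planar canard point, then $A=4\Omega\mu_2/\mu_1^2$.
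\end{lemma}

\begin{proof}
After \eqref{eq:scale} the curve is $Y=X^2+O(X^3)$. On it the fast
eigenvalue and the slow flux are
\[
  \tilde\mu=2X+(3a_3-a_2)X^2+O(X^3),\qquad \tilde\beta=X+(a_4+a_5)X^2+O(X^3),
\]
so $\tilde\mu=2\tilde\beta+A\tilde\beta^2+O(\tilde\beta^3)$. By
\eqref{eq:scale} and $\mu_1=\hat F_{zz}/\hat G_z$, we have
$\tilde\mu=\hat F_z/\Omega$ and $\tilde\beta=\mu_1\hat G/(2\Omega)$. Compare
the quadratic terms.
\end{proof}

\section{The divergence as a function of the velocity}\label{sec:div}

Let $\dot p=V(p)$ be a planar system with $V(0)=0$ whose Jacobian $J$ at $0$
has eigenvalues $\pm i\nu$. Let $\zeta$ and $\kappa$ be as in \eqref{eq:nf},
and let $\zeta_1(p)$ be the linear part of $\zeta$. Because $J$ is
invertible, the components of $V$ are coordinates near $0$. Because its
trace is zero, we can write
\[
  \dv V=\ip{b}{V}+q(V)+O(|V|^3)
\]
with a vector $b$ and a quadratic form $q$.

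\begin{lemma}[Mean divergence]\label{lem:mean}
If $p(t)$ is the solution of $\dot p=Jp$ with
$\zeta_1(p(t))=\frac12e^{i\nu t}$, then $\re\kappa$ is the mean of
$q(\dot p(t))$ over a period.
\end{lemma}

\begin{proof}
In the chart $\zeta$ the divergence is
$2\re\partial_\zeta\dot\zeta=4\re\kappa\,|\zeta|^2+O(|\zeta|^3)$. The
divergences in two charts differ by the derivative along $V$ of
$\log|\Delta|$, where $\Delta$ is the Jacobian determinant of the change of
chart. The term $\ip bV$ is also a derivative along $V$, namely that of
$\ip bp$. So there is a smooth function $\phi$ with
\[
  q(V)-4\re\kappa\,|\zeta|^2=\ip{\nabla\phi}{V}+O(|p|^3).
\]
The left side has no linear term and $J$ is invertible, so
$\nabla\phi(0)=0$. If $\phi_2$ is the quadratic part of $\phi$, the terms of
order two read
\[
  q(Jp)-4\re\kappa\,|\zeta_1(p)|^2=\ip{\nabla\phi_2(p)}{Jp}.
\]
Along $p(t)$ this says $q(\dot p)-\re\kappa=\frac{d}{dt}\phi_2(p)$, and the
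right side has mean zero.
\end{proof}

\section{The flux criterion}\label{sec:flux}

At a canard point let $B$ be the $(s+2)\times R$ matrix whose $r$th column
consists of $L_r$, $\ell L_r\,c_r[d]$ and $g_r$. For $s=1$, with $W=w$ a
single vector, $B=B_h$ depends only on $h$ and is defined for all $h>0$.

\begin{theorem}[Flux criterion; {\cite[Theorems~3.2 and~8.1]{BH}}]\label{thm:flux}
Consider \eqref{eq:sys} with any $s\ge1$.
\begin{enumerate}[label=(\alph*)]
  \item A point $x$ is a canard point iff $(v,h)$ satisfies $Lv=0$, $gv=0$,
        (C1) and (C2). For $s=1$ the first three conditions say that
        $B_hv=0$. The rate constants can be chosen to make $x$ a canard
        point iff the conditions have a solution $v>0$ at $h=1/x$, and to
        give a canard point somewhere iff they have a solution $(v,h)>0$.
  \item Let $x^*$ be a canard point at $\lambda=0$. For small
        $(\lambda,\eps)$ the class contains a locally invariant surface on
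        which lie all solutions that remain near $x^*$ for all time. It
        attracts nearby solutions if the nonzero eigenvalues of $M$ have
        negative real parts. The flow on it is a slow--fast system with a
        planar canard point, which $\lambda$ unfolds if it unfolds $x^*$,
        and
        \[
          A=\frac{2\Q}{F_{zz}^2\sqrt{-F_uG_z}} .
        \]
  \item Suppose in addition that $\lambda$ unfolds $x^*$ and that
        $\Q\neq0$. For small $\lambda$ and small $\eps>0$ the class contains
        exactly one equilibrium near $x^*$. It undergoes a Hopf bifurcation
        at a value $\lambda_H=O(\eps)$, which is supercritical for $\Q<0$
        and subcritical for $\Q>0$.
  \item Locally on the set where (C1) holds, $\xi$ and $\ell$ can be taken
        rational in $(v,h)$ and homogeneous of degree zero in $v$. The forms
        \eqref{eq:forms} are then rational, and homogeneous of degree one in
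        $v$, while $\det M$ is homogeneous of degree $s$. Neither $A$ nor
        $\sign\Q$ depends on the normalisation of $\xi$ and $\ell$.
  \item Fix a canard point and its class. If $\rank B=s+2$, the nearby rate
        constants that give a nearby canard point form a smooth
        hypersurface, and one of the $k_r$ unfolds the point. If $s=1$ and
        $g$ is a combination of the first two rows of $B_{h'}$ for all $h'$
        near $h$, then all nearby rate constants give a nearby canard point.
        When a single species is fast, this hypothesis is equivalent to
        $\rank B_h<3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:flux} the defining conditions involve only $(v,h)$, and for
$s=1$ the entries of $B_hv$ are $f$, $M$ and $\beta$. Any $v>0$ is the flux
vector at $x$ for the rate constants $k_r=v_rx^{-\alpha_r}$.

\medskip
(b) Treat $\lambda$ and $\eps$ as variables with zero derivative. In the
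linearisation at $(y,u,\lambda,\eps)=0$ the rows of $u$, $\lambda$ and
$\eps$ vanish, so the hyperbolic subspace is
$\{\ell y=0,\ u=\lambda=\eps=0\}$. The centre subspace is complementary to
it. Hence the manifold of (T1) is a graph $y=\Phi(z,u,\lambda,\eps)$ with
$\ell\Phi=z$, and its slices at constant $(\lambda,\eps)$ are the required
surfaces. The flow on them is
\begin{equation}\label{eq:red}
  \dot z=\hat F,\qquad \dot u=\eps\hat G,
\end{equation}
where $\hat F$ and $\hat G$ are $\ell(f+\eps\chi)$ and $\beta$ on the graph.
Since $\ell M=0$ at $x^*$, we have $\hat F_z=0$ and $\hat F_u=F_u$ at the
origin.

Let $\eps=0$. Invariance then reads $f=\Phi_z\hat F$ on the graph. The zeros
of $f$ near $x^*$ are equilibria, so they lie on the graph, and they are
exactly the zeros of $\hat F$. Differentiating in $z$ at such a zero gives
$M\Phi_z=\hat F_z\Phi_z$, where $\ell\Phi_z=1$. So $\hat F_z$ is an
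eigenvalue of $M$, and it is close to $0$. Thus, for $\eps=0$ and all small
$\lambda$,
\begin{equation}\label{eq:same}
  \hat F_z=\mu\quad\text{and}\quad\hat G=\beta\qquad\text{on }C_0=\{\hat F=0\}.
\end{equation}
In particular \eqref{eq:sys} and \eqref{eq:red} have the same fold point and
the same function $\gamma$. As $u'=0$ at $x^*$, Lemma~\ref{lem:curve} and
\eqref{eq:same} give $\hat F_{zz}=F_{zz}$ and $\hat G_z=G_z$ there. So the
origin is a planar canard point, with the same $\Omega$, $\mu_1$ and $\mu_2$
as $x^*$. By Lemma~\ref{lem:A} and \eqref{eq:mu},
$A=4\Omega\mu_2/\mu_1^2=2\Q/(F_{zz}^2\Omega)$.

\medskip
(c) The Jacobian determinant of $(\hat F,\hat G)$ in $(z,u)$ is $\Omega^2>0$
at the origin. So $(\hat F,\hat G,\lambda,\eps)$ are local coordinates, and
the divergence of \eqref{eq:red} can be written as
\[
  \hat F_z+\eps\hat G_u=T(\hat F,\hat G,\lambda,\eps),
\]
with $T$ of class $C^{m-1}$ on a full neighbourhood of $0\in\R^4$. By
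\eqref{eq:same} and \eqref{eq:mu},
\begin{equation}\label{eq:T}
  T(0,\beta,0,0)=\mu_1\beta+\mu_2\beta^2+O(\beta^3),\qquad
  T\big(0,\gamma(k(\lambda)),\lambda,0\big)=0 .
\end{equation}

Equilibria near $x^*$ lie on the graph, so for $\eps>0$ the only one is
$\hat F=\hat G=0$. There the Jacobian of \eqref{eq:red} has determinant
$\eps(\Omega^2+o(1))$ and trace $T(0,0,\lambda,\eps)$. By \eqref{eq:T},
$T_\lambda(0)=-\mu_1\,d\gamma/d\lambda\neq0$. Hence the trace has a unique
small zero $\lambda_H=O(\eps)$, and crosses zero with nonzero speed. At
$\lambda_H$ the eigenvalues are $\pm i\nu$, with
$\nu=\sqrt\eps\,(\Omega+o(1))$.

We apply Lemma~\ref{lem:mean} at $\lambda_H$, with $p=(p_1,p_2)$ the
deviation of $(z,u)$ from the equilibrium. Here
$q(V_1,V_2)=T_2^\eps(V_1,V_2/\eps)$, where $T_2^\eps$ is the quadratic
Taylor part of $T(\cdot,\cdot,\lambda_H,\eps)$ at $(0,0)$. As $\eps\to0$ we
have $T_2^\eps\to T_2^0$, and $T_2^0(0,\beta)=\mu_2\beta^2$ by \eqref{eq:T}.
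Multiply $\zeta$ by a complex constant so that $p_1=2\re\zeta_1$. The
solution in the lemma then has $p_1=\cos\nu t$, and it satisfies
\[
  \dot p_1=\hat F_zp_1+\hat F_up_2,\qquad
  \dot p_2/\eps=\hat G_zp_1+\hat G_up_2,
\]
with coefficients taken at the equilibrium. Since $\nu\to0$, we have
$\dot p_1\to0$. Since $\hat F_z\to0$ and $\hat F_u\to F_u\neq0$, the first
equation gives $p_2\to0$. The second then gives
$\dot p_2/\eps=G_z\cos\nu t+o(1)$. These estimates are uniform in $t$, so
$q(\dot p)=\mu_2G_z^2\cos^2\nu t+o(1)$, and
\begin{equation}\label{eq:l1}
  \re\kappa\to\tfrac12\mu_2G_z^2=\frac{\Q}{4\Omega^2},\qquad
  \sqrt\eps\,l_1\to\frac{\Q}{4\Omega^3}.
\end{equation}
Thus $l_1$ has the sign of $\Q$ for small $\eps$. The other $s-1$
eigenvalues of \eqref{eq:sys} at the equilibrium are close to the nonzero
eigenvalues of $M$, so by (C1) they are off the imaginary axis. The slices
at fixed $\eps$ therefore form a centre manifold of the Hopf point, and (T2)
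gives the claim.

\medskip
(d) Choose $j$ with $\xi_j\neq0$. The linear systems $M\xi=0$, $\xi_j=1$ and
$\ell M=0$, $\ell\xi=1$ have unique solutions, which are rational in $(v,h)$
by Cramer's rule. So are $M^\sharp$ and the forms. Replacing $v$ by $cv$,
$c>0$, multiplies $M$ and all derivatives \eqref{eq:flux} by $c$, fixes
$\xi$ and $\ell$, and divides $M^\sharp$ by $c$. It therefore fixes $d$,
$\hat U$ and $\omega$, and the degrees follow. Replacing $(\xi,\ell)$ by
$(c\xi,\ell/c)$, $c\neq0$, affects neither the functions $\mu$ and $\beta$
nor the product $F_uG_z$. So it fixes $A=4\Omega\mu_2/\mu_1^2$ and
$\sign\Q=\sign\mu_2$.

\medskip
(e) Conditions (C1) and (C2) persist at the continued fold point, so the
rate constants in question are the zeros of $\gamma$. As $(f,\mu)$ are local
coordinates on the class, there are a row vector $\theta$ and a number
$\theta_0$ such that $\beta-\theta f-\theta_0\mu$ is stationary on the class
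at $x^*$. At the continued fold point this function equals $\gamma(k)$, and
by stationarity the motion of that point does not contribute to the
derivative. With $\partial_{k_r}\mu=\ell(\partial_{k_r}M)\xi$ we obtain
\[
  \frac{\partial\gamma}{\partial k_r}
  =\big(g_r-\theta L_r-\theta_0\,\ell L_r\,c_r[d]\big)(x^*)^{\alpha_r}.
\]
If the rows of $B$ are independent, one of these numbers is nonzero, which
proves the first statement. Under the second hypothesis, $\beta$ is a
combination of $f$ and $M$ at every nearby point and for every $k$, so
$\gamma\equiv0$.

Finally let $w=e_i$, and let $a_r=\alpha_{ri}$ be the order of reaction $r$
in the fast species. The first two rows of $B_{h'}$ are $(L_r)$ and
$h'_i(L_ra_r)$, whose span does not depend on $h'$. They are independent:
$L\neq0$ because $F_u\neq0$, and $L_ra_r=cL_r$ for all $r$ would give
$F_{zz}=h_i^2c(c-1)Lv=0$. So $g$ lies in their span iff $\rank B_h<3$.
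\end{proof}

\paragraph{Geometric meaning.}
Plot the small eigenvalue against the slow flux along the critical curve. At
a canard point the graph passes through the origin with nonzero slope. By
\eqref{eq:mu} the bifurcation is supercritical if the graph has negative
second derivative there, and subcritical if it has positive second
derivative. This rule is the same for every rank. The terms with $M^\sharp$
in \eqref{eq:forms} account for the bending of the critical curve and the
turning of the eigenvector along it.

\begin{example}[Two checks of the limit]\label{ex:check}
In the canonical form of \cite{KS} we have $\Omega=1$ and $\Q=2A$, so
\eqref{eq:l1} gives $\sqrt\eps\,l_1\to A/2$. This is the value that Kuehn
\cite{Kuehn} obtained by computer algebra. For the network of
\cite[Example~4.4]{BH},
\[
  f=k_1-k_3x_1x_2x_3+k_4x_1^2,\qquad \beta=k_2x_3-k_3x_1x_2x_3,\qquad
  w=e_1,\qquad U=e_2-e_3 .
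\]
At $x_1=1$ and $v=(1,2,2,1)$ one finds $\Q=16/x_2-8/x_3$ and
$\Omega^2=4/x_3-4/x_2$. The limit $\Q/(4\Omega^3)$ is approximately $-0.248$
at $x=(1,64,1)$ and equals $1$ at $x=(1,\frac43,1)$, in agreement with the
numerical values reported in \cite{BH}.
\end{example}

\section{Discussion}\label{sec:disc}

The Hopf bifurcation at a canard point is singular because its frequency
tends to zero with $\eps$, so that the coordinate $\zeta$ degenerates. The
coordinates $(\hat F,\hat G)$ and the function $T$ do not degenerate, and
this is why no rescaling by powers of $\eps$ is needed. The location of the
Hopf point, its transversality and its criticality are all read from the two
identities \eqref{eq:T}. Mass action plays no part in this: the proofs of
(b) and (c) apply to any smooth system of the form $\dot y=f+\eps\chi$,
$\dot u=\eps\beta$ with one slow variable.

The flux criterion is a local statement, and so is our argument. Beldiman
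and Halanay also show that, for rank one and under further hypotheses on the
whole critical curve, the small cycles grow into relaxation oscillations
\cite[Theorem~6.1]{BH}. That result combines the flux criterion with the
global theorems of \cite{KS}, and we do not give a new proof of it.

\end{document}
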